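\documentclass[reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\UC}{\mathscr{C}}
\newcommand{\Fr}{\mathscr{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tast}{\mathbin{\widetilde{\ast}}}
\newcommand{\tbul}{\mathbin{\widetilde{\bullet}}}
\newcommand{\tnab}{\widetilde{\nabla}}
\newcommand{\vp}{\mathrm{v.p.}\!\int_{\infty_0}}
\newcommand{\Li}{\mathrm{Li}}
\DeclareMathOperator*{\Res}{Res}

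\title{A short proof of the open extension theorem for dual Hurwitz Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Proserpio and Strachan showed that the Dubrovin dual of a Hurwitz Frobenius manifold extends to an almost-flat F-manifold on the universal curve. We give a short and elementary proof. A Legendre transform in the fibre variable turns the open WDVV equations into a linear system, and the Abelian integral of the primary differential solves this system because simple poles cancel at the critical points. The argument is the same in every genus and for every primary differential, and needs no assumption on twisted periods. It also determines the constant of integration: the extended prepotential is the regularised integral of $\log\lambda$ against the primary differential.
\end{abstract}

\maketitle
\tableofcontents

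\section{Introduction}

A Frobenius manifold is the geometric form of a solution to the WDVV equations \cite{Dub96}. Hurwitz spaces provide a large family of examples, each described by a meromorphic function $\lambda$ on a curve and a primary differential $\omega=dx$. Away from its discriminant, a Frobenius manifold carries a second multiplication and a second flat metric, which make up its Dubrovin dual \cite{Dub04}. For Hurwitz spaces, passing to the dual amounts to replacing $\lambda$ by $\log\lambda$.

If one forgets the metric and keeps its connection, one is left with an F-manifold with compatible flat connection \cite{Man05}. Extensions of such a structure by one coordinate are governed by the open WDVV equations of \cite{HS12}:
\begin{equation}\label{eq:openWDVV}
\begin{aligned}
\sum_d c^d_{ab}\,\Omega_{dc}+\Omega_{ab}\,\Omega_{xc}&=\sum_d c^d_{cb}\,\Omega_{da}+\Omega_{cb}\,\Omega_{xa}\,,\\
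\sum_d c^d_{ab}\,\Omega_{dx}+\Omega_{ab}\,\Omega_{xx}&=\Omega_{xa}\,\Omega_{xb}\,.
\end{aligned}
\end{equation}
Here $c^d_{ab}$ are the structure constants of the base in flat coordinates. Alcolado \cite{Alc17} reduced \eqref{eq:openWDVV} to a non-linear criterion on $\Omega_x$, and de Almeida \cite{Alm26} applied it to Hurwitz Frobenius manifolds with $\Omega_x=\lambda$.

The main theorem of Proserpio and Strachan \cite[Theorem 3.1]{PS25} is the dual statement, with $\Omega_x=\log\lambda$. Its proof studies the defect in Alcolado's criterion at the critical points, at the zeros and, in three separate cases, at the poles of $\lambda$. The constant that remains is removed by assuming that the twisted periods $\int_\gamma\lambda^z\omega$ are deformed flat coordinates. Ma \cite[Theorem 1.4]{Ma26} has since proved the result without this assumption, and for a wider class of differentials. That work develops a calculus of Cauchy decompositions, in which metrics, connections and multiplications become contour integrals, and again concludes through Alcolado's criterion. In both statements $\Omega$ is given up to a function on the base, which has to be found separately.

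\subsection{Summary of results}
We prove the theorem of \cite{PS25}, without the assumption on twisted periods, by using $\Lambda=\log\lambda$ instead of $x$ as the independent variable on the fibres. There are two steps.

Firstly, in terms of the Legendre transform $S=x\Lambda-\Omega$, the extension exists if and only if a \emph{linear} system $\LL S=0$ holds (Lemma \ref{lem:legendre}). Associativity needs no verification, because the extended multiplication is diagonal in the coordinates $\log\lambda,\log u_1,\dots,\log u_n$, where the $u_i$ are the critical values.

Secondly, the function $x=\partial_\Lambda S$ satisfies $\LL x=0$ (Lemma \ref{lem:linear}). Derivatives at fixed $\lambda$ annihilate the singular parts of $x$, so only the critical points have to be examined. There, the leading coefficient of a simple pole is all that is needed.

Integrating once gives Theorem \ref{thm:main}, together with the formula
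\[
\Omega=\vp\log\lambda\;\omega\,.
\]
Beyond Dubrovin's construction of the structure to be extended, we use one fact about curves: a holomorphic differential with vanishing $\mathfrak a$-periods is zero. Neither Alcolado's criterion nor any kernel function is required.

Several of the ideas have precedents. Differentiating at fixed $\lambda$, and identifying differentials by their singularities and periods, is the classical method of Whitham theory \cite{Kri94}, \cite[Lecture 5]{Dub96}. The off-diagonal equations in $\LL x=0$ are of the type met in reductions of the Benney equations \cite{GT96}. The whole system is a form of the period equations behind Dubrovin's construction of superpotentials \cite[Appendices H, I]{Dub96}; compare also \cite{Mil17}. Closest to our first step is the work of Arsie and Lorenzoni \cite{AL26}, who show that inverting a period of a bi-flat F-manifold gives a solution of Alcolado's criterion. For the Frobenius structure in genus zero with $\omega=dz$, the constant of integration was found by Basalaev and Rarovskii \cite{BR26}. The contribution of this note is the short route to the theorem and, as far as we know, the formula for $\Omega$ in every genus.

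\section{Preliminaries}

\subsection{Almost-flat F-manifolds and their extensions}
We follow the terminology of \cite{PS25}.

\begin{defn}
An \emph{almost-flat F-manifold} is a complex manifold $M$ with a unital multiplication $\ast$ of tangent vectors and a connection $\nabla$, such that $\nabla+z\,\ast$ is flat and torsion-free for all $z\in\mathbb C$.
\end{defn}

Equivalently, $\nabla$ is flat and torsion-free, $\ast$ is commutative, associative and unital, and $(\nabla_X\ast)(Y,Z)$ is totally symmetric. In flat coordinates $w_1,\dots,w_n$, the last condition says that there is a local \emph{vector potential} $(\Fr_1,\dots,\Fr_n)$, with
\begin{equation}\label{eq:potential}
dw_a(X\ast Y)=\nabla d\Fr_a(X,Y)\,.
\end{equation}

\begin{defn}
A \emph{rank-one extension} of $M$ is an almost-flat F-manifold $(V,\tast,\tnab)$ with a submersion $\pi:V\to M$ with one-dimensional fibres, such that $\pi_*$ is a homomorphism of algebras, together with a horizontal lift taking flat vector fields to flat vector fields.
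\end{defn}

\emph{Adapted flat coordinates} are flat coordinates $(w_1,\dots,w_n,x)$ on $V$ in which the $w_a$ come from $M$ and the level sets of $x$ are horizontal. In such coordinates the vector potential has the form $(\Fr_1,\dots,\Fr_n,\Omega)$. The \emph{extended prepotential} $\Omega$ is thus defined, up to affine functions, by
\begin{equation}\label{eq:Omega}
dx(X\tast Y)=\tnab d\Omega(X,Y)\,,
\end{equation}
and associativity of $\tast$ is the system \eqref{eq:openWDVV}.

\subsection{Hurwitz Frobenius manifolds and their duals}\label{ss:hurwitz}
We recall the construction of \cite[Lecture 5]{Dub96}. A point of a Hurwitz space is a compact Riemann surface of genus $g$ with a meromorphic function $\lambda$, whose poles $\infty_0,\dots,\infty_m$ have prescribed orders $n_0+1,\dots,n_m+1$. One also chooses symplectic cycles $\mathfrak a_1,\dots,\mathfrak a_g,\mathfrak b_1,\dots,\mathfrak b_g$ and local parameters $z_j=\lambda^{-1/(n_j+1)}$ at the poles. Where the finite critical points $P_1,\dots,P_n$ are simple, the values $u_i=\lambda(P_i)$ are local coordinates. Let $U$ be a small polydisc in these coordinates on which all $u_i\neq0$, and let $\pi:\UC\to U$ be the universal curve.

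A \emph{primary differential} $\omega$ is a linear combination, with constant coefficients, of differentials of the following kinds:
\begin{itemize}
\item second-kind differentials with a single pole $\infty_j$ and principal part $dz_j^{-p}$, where $1\leq p\leq n_j$, or $p=n_j+1$ and $j\geq1$;
\item third-kind differentials with simple poles at $\infty_0$ and $\infty_j$, of residues $-1$ and $1$;
\item multivalued holomorphic differentials that gain $d\lambda$ along one $\mathfrak b$-cycle;
\item holomorphic differentials with constant $\mathfrak a$-periods.
\end{itemize}
Those of the first three kinds have vanishing $\mathfrak a$-periods, and only differentials of equal degree of homogeneity are combined.

Suppose that a differential $\alpha$ on the fibres expands at $\infty_0$ in powers of $z_0$ and $\log z_0$. We write $\vp\alpha$ for its fibrewise primitive whose expansion has no \emph{constant term}, that is, no term in $z_0^0(\log z_0)^0$. As in \cite{Dub96,Alm26,Ma26}, the fibre coordinate is
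\begin{equation}\label{eq:x}
x:=\vp\omega\,.
\end{equation}
Remark \ref{rem:normalisation} deals with the other primitives of $\omega$. The list above gives the following two properties.
\begin{itemize}
\item[(P1)] The multivalued function $x$ is holomorphic away from the $\infty_j$. Near $\infty_j$, each branch is the sum of a holomorphic function and a function of $z_j$ alone.
\item[(P2)] Continuation around a pole or along an $\mathfrak a$-cycle adds to $x$ a constant independent of $u$. Continuation along a $\mathfrak b$-cycle adds $c\lambda+\beta(u)$, with $c$ constant.
\end{itemize}

On the locus where all $\omega(P_i)\neq0$, which we assume to contain $U$, the Frobenius manifold has idempotents $\partial/\partial u_i$ and metric $\eta=\sum_i\Res_{P_i}(\omega^2/d\lambda)\,du_i^2$. To describe its dual, put
\[
y_0:=\Lambda:=\log\lambda\,,\qquad y_i:=\log u_i\,,\qquad \zeta_i:=\sqrt{2(y_0-y_i)}\,,\qquad i=1,\dots,n\,.
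\]
Then $\zeta_i$ is a fibre coordinate centred at $P_i$, and $x=x(P_i)+h_i\zeta_i+O(\zeta_i^2)$, where $h_i^2=\Res_{P_i}(\omega^2/d\Lambda)\neq0$. With $\partial_i:=\partial/\partial y_i$, the dual multiplication, its unit and the intersection form are
\begin{equation}\label{eq:dual}
\partial_i\ast\partial_j=\delta_{ij}\,\partial_i\,,\qquad E=\sum_{i=1}^n\partial_i\,,\qquad G=\sum_{i=1}^n h_i^2\,dy_i^2\,.
\end{equation}
With the Levi-Civita connection $\nabla$ of $G$, this is an almost-flat F-manifold \cite{Dub04}, the \emph{Dubrovin dual}. We fix flat coordinates $w=(w_1,\dots,w_n)$ of $G$ on $U$.

\section{Rank-one extensions of the Dubrovin dual}

Throughout this section, vector fields on $U$ act on functions on $\UC$ \emph{at fixed $\lambda$}, and $\partial_0:=\lambda\,\partial/\partial\lambda$. Thus $\partial_0,\partial_1,\dots,\partial_n$ are the coordinate vector fields of $(y_0,\dots,y_n)$. We put $\EE:=\partial_0+E$. Unless stated otherwise, $i,j,k$ run from $1$ to $n$.

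For a function $f$ on $\UC$, define the symmetric tensor
\[
\LL f:=\nabla df+\sum_{i}(\partial_0\partial_if)\,dy_i^2\,,
\]
where $\nabla df$ is the Hessian along $U$ at fixed $\lambda$. Its components are
\begin{equation}\label{eq:L}
\LL_{ij}f=\partial_i\partial_jf-(\nabla_{\partial_i}\partial_j)f+\delta_{ij}\,\partial_0\partial_if\,.
\end{equation}
The coefficients depend only on $u$, so $\LL$ commutes with $\partial_0$.

Let $V\subset\UC$ be a small neighbourhood of any point at which $\lambda\neq0,\infty$, $d\lambda\neq0$ and $\omega\neq0$. Both $(w,x)$ and $(y_0,\dots,y_n)$ are coordinates on $V$.

\begin{lem}\label{lem:legendre}
Let $\Omega(w,x)$ be a function on $V$ with $\Omega_x=\Lambda$, and let $S:=x\Lambda-\Omega$. There is an extension with adapted flat coordinates $(w,x)$ and extended prepotential $\Omega$ if and only if $\LL S=0$. Its multiplication is necessarily
\begin{equation}\label{eq:diagonal}
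\partial_i\tast\partial_j=\delta_{ij}\,\partial_i\,,\qquad 0\leq i,j\leq n\,.
\end{equation}
\end{lem}

\begin{proof}
In any such extension $X\tast\partial_x$ is vertical, so \eqref{eq:Omega} gives $X\tast\partial_x=dy_0(X)\,\partial_x$. By associativity, $dy_0(X\tast Y)=dy_0(X)\,dy_0(Y)$. The same holds for $dy_1,\dots,dy_n$, because $\pi_*$ is a homomorphism. This proves \eqref{eq:diagonal}.

Now define $\tast$ by \eqref{eq:diagonal}, and $\tnab$ by declaring $(w,x)$ to be adapted flat coordinates. The multiplication is commutative and associative with unit $\EE$, and $\pi_*$ is a homomorphism. Hence \eqref{eq:potential} holds on $V$ as well. So we have the required extension if and only if \eqref{eq:Omega} holds, that is,
\begin{equation}\label{eq:goal}
\tnab d\Omega=(\partial_0x)\,dy_0^2+\sum_i(\partial_ix)\,dy_i^2\,.
\end{equation}
Let subscripts $a,b$ on $S$ and $x$ denote $w$-derivatives at fixed $\lambda$. Since $\partial_0S=x$, we have $d\Omega=\Lambda\,dx-\sum_aS_a\,dw_a$. Therefore
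\[
\tnab d\Omega=d\Lambda\otimes dx-\sum_a dS_a\otimes dw_a\,.
\]
Substitute $dx=(\partial_0x)\,d\Lambda+\sum_ax_a\,dw_a$ and $dS_a=x_a\,d\Lambda+\sum_bS_{ab}\,dw_b$. The mixed terms cancel, leaving
\[
\tnab d\Omega=(\partial_0x)\,dy_0^2-\nabla dS\,.
\]
As $\partial_ix=\partial_0\partial_iS$, equation \eqref{eq:goal} is exactly $\LL S=0$.
\end{proof}

Let $\VV$ be the space of multivalued meromorphic functions $f$ on $\UC$, with a chosen branch at $\infty_0$, such that:
\begin{itemize}
\item $f$ has no poles outside $P_1,\dots,P_n$;
\item $f$ is unchanged along the $\mathfrak a$-cycles, and changes by a function of $u$ along each $\mathfrak b$-cycle;
\item the chosen branch vanishes at $\infty_0$.
\end{itemize}

\begin{lem}\label{lem:liouville}
The space $\VV$ contains $\partial_1x,\dots,\partial_nx$, and is stable under $\partial_0,\dots,\partial_n$ and under multiplication by holomorphic functions of $u$. An element of $\VV$ without poles is zero.
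\end{lem}

\begin{proof}
Near a pole $\infty_l$ we have $\partial_iz_l=0$ and $\partial_0z_l=-z_l/(n_l+1)$. So the vector fields $\partial_0,\dots,\partial_n$ are holomorphic outside $P_1,\dots,P_n$ and tangent to the section $\infty_0$. They also map functions of $u$ to functions of $u$. This gives stability.

Since $\partial_i$ annihilates $\lambda$ and every $z_l$, properties (P1) and (P2) show that $\partial_ix$ meets the first two conditions. It vanishes at $\infty_0$ because $x$ has no constant term there.

If $f\in\VV$ has no poles, its differential on each fibre is holomorphic with vanishing $\mathfrak a$-periods, hence zero. Then $f=f(\infty_0)=0$.
\end{proof}

\begin{lem}\label{lem:linear}
The Abelian integral $x$ satisfies $\LL x=0$.
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{eq:christoffel}
\nabla_{\partial_i}\partial_j=\frac{\partial_jh_i}{h_i}\,\partial_i+\frac{\partial_ih_j}{h_j}\,\partial_j\quad(i\neq j)\,,\qquad\qquad \nabla_{\partial_i}E=\frac{Eh_i}{h_i}\,\partial_i\,.
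\end{equation}
The first formula holds for any diagonal metric. For the second, differentiating $E\ast Y=Y$ gives $(\nabla_XE)\ast Y=-(\nabla_X\ast)(E,Y)$, which is symmetric in $X$ and $Y$. Taking $Y=E$ and $X=\partial_i$ shows that $\nabla_{\partial_i}E=(\nabla_EE)\ast\partial_i$ is a multiple of $\partial_i$. The coefficient follows from $G(\nabla_{\partial_i}E,\partial_i)=G(\nabla_E\partial_i,\partial_i)=h_i\,Eh_i$.

By \eqref{eq:L} and \eqref{eq:christoffel},
\begin{align}
\LL_{ij}x&=\partial_i\partial_jx-\frac{\partial_jh_i}{h_i}\,\partial_ix-\frac{\partial_ih_j}{h_j}\,\partial_jx\qquad(i\neq j)\,,\label{eq:offdiag}\\
\sum_j\LL_{ij}x&=\EE\,\partial_ix-\frac{\EE h_i}{h_i}\,\partial_ix\,.\label{eq:rowsum}
\end{align}
Both functions lie in $\VV$, so it is enough to show that they have no poles.

From $\zeta_k^2=2(y_0-y_k)$ we get $\partial_i\zeta_k=-\delta_{ik}/\zeta_k$ and $\EE\zeta_k=0$. Thus $\EE$ is a holomorphic vector field on all of $\UC$, and $\partial_i$ is holomorphic away from $P_i$. At $P_i$,
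\[
\partial_ix=-\frac{h_i}{\zeta_i}+\text{holomorphic}\,.
\]
Let $D$ be either $\EE$ or $\partial_j$ with $j\neq i$. Then $D$ is holomorphic at $P_i$ and annihilates $\zeta_i$, so the polar part of $D\partial_ix$ is $-Dh_i/\zeta_i$. Hence
\[
D\,\partial_ix-\frac{Dh_i}{h_i}\,\partial_ix\quad\text{is holomorphic at }P_i\,.
\]
The only possible pole of \eqref{eq:rowsum} is $P_i$, and the case $D=\EE$ removes it. The only possible poles of \eqref{eq:offdiag} are $P_i$ and $P_j$. The case $D=\partial_j$ removes the first, and exchanging $i$ and $j$ removes the second. By Lemma \ref{lem:liouville} both functions vanish, and so does every $\LL_{ij}x$.
\end{proof}

\begin{thm}\label{thm:main}
Consider a Hurwitz Frobenius manifold of any genus, with superpotential $\lambda$ and any primary differential $\omega=dx$. Let $w$ be flat coordinates of its intersection form. On the open subset $V$ of the universal curve there is a unique almost-flat F-manifold structure extending the Dubrovin dual, such that:
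\begin{itemize}
\item $(w_1,\dots,w_n,x)$ are adapted flat coordinates;
\item the extended prepotential satisfies $\Omega_x=\log\lambda$.
\end{itemize}
Its canonical coordinates are $\log\lambda,\log u_1,\dots,\log u_n$ and, up to affine functions,
\begin{equation}\label{eq:formula}
\Omega=\vp\log\lambda\;\omega\,.
\end{equation}
\end{thm}

\begin{proof}
The flat coordinates determine the connection, and Lemma \ref{lem:legendre} determines the multiplication. This proves uniqueness.

For existence, take $\Lambda=-(n_0+1)\log z_0$ near $\infty_0$, let $S:=\vp x\,d\Lambda$, and continue $x$, $\Lambda$ and $S$ to $V$ along a common path. By Lemma \ref{lem:linear}, $\partial_0\LL S=\LL x=0$. Each component
\[
\LL_{ij}S=\partial_i\partial_jS-(\nabla_{\partial_i}\partial_j)S+\delta_{ij}\,\partial_ix
\]
is therefore a function of $u$ alone, and equals its own constant term at $\infty_0$. That term is zero, because $S$ and $x$ have no constant term, and derivatives along $U$ act only on the coefficients of an expansion in $z_0$ and $\log z_0$. Hence $\LL S=0$.

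The function $\Omega:=x\Lambda-S$ has fibrewise differential $\Lambda\,dx$, so Lemma \ref{lem:legendre} gives the extension. Finally, $x\Lambda$ is a multiple of $x\log z_0$ and has no constant term, which proves \eqref{eq:formula}.
\end{proof}

\begin{oss}\label{rem:normalisation}
Nothing is lost by the normalisation \eqref{eq:x}. Any other fibrewise primitive of $\omega$ has the form $x+\varphi(w)$, and Lemma \ref{lem:legendre} applies to it unchanged. If the theorem holds for this primitive, then $0=\LL(x+\varphi)=\nabla d\varphi$, so $\varphi$ is affine. Conversely, if $\varphi=\varphi_0+\sum_a\varphi_aw_a$ is affine, then $(w,x+\varphi)$ are flat coordinates for the same structure, and the extended prepotential becomes $\Omega+\sum_a\varphi_a\Fr_a$.
\end{oss}

\begin{oss}
The local structures glue. The multiplication \eqref{eq:diagonal} involves no choices. If $\omega$ is single-valued, two branches of $x$ differ by a function of $u$, which is affine by the previous remark, so the connection involves no choices either. If $\omega$ is multivalued, the same holds on the covering where it is defined. The functions $x$, $\Omega$ and the unit $\EE$ are holomorphic at the $P_i$, so the structure extends across the critical points by continuity. For the same reason it extends, where $d\lambda\neq0$, over those points of the Dubrovin dual at which critical points collide.
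\end{oss}

\subsection{Extension of the Frobenius structure}
The same argument gives the theorem of \cite{Alm26} with its constant of integration, and the duality between the two extended multiplications found in \cite[Section 4.1]{PS25}.

\begin{prop}
Let $v$ be flat coordinates of $\eta$. The Frobenius manifold has a unique extension $(V,\tbul)$ with adapted flat coordinates $(v,x)$ and $\Omega_x=\lambda$. One has
\[
\Omega=x\lambda-\vp x\,d\lambda\,,\qquad\qquad X\tast Y=\EE^{-1}\tbul X\tbul Y\,,
\]
where $\EE=\lambda\,\partial/\partial\lambda+\sum_iu_i\,\partial/\partial u_i$.
\end{prop}

\begin{proof}
Take $y_0=\Lambda=\lambda$ and $y_i=u_i$ in place of their logarithms. The Frobenius multiplication, its unit and $\eta$ then have the form \eqref{eq:dual}. Now $\partial_0z_l=-z_l^{n_l+2}/(n_l+1)$, so $\partial_0$ is still holomorphic at $\infty_l$ and tangent to it. The three lemmas and the proof of Theorem \ref{thm:main}, except for its last sentence, apply unchanged.

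The idempotents of $\tbul$ are thus $\partial/\partial\lambda$ and $\partial/\partial u_i$. Those of $\tast$ are $\lambda\,\partial/\partial\lambda$ and $u_i\,\partial/\partial u_i$. This gives the relation between the two multiplications.
\end{proof}

\section{Examples of dual solutions}

In \cite[Section 6]{PS25}, the constant of integration is found in each example by a residue computation in the open WDVV equations. Formula \eqref{eq:formula} gives it directly: $\Omega$ is the primitive of $\log\lambda\,dx$ that equals a function of $z_0$ alone plus $o(1)$ at $\infty_0$.

\begin{ex}[Saito Frobenius manifolds of type $A$]
Let $\lambda=\prod_{a=0}^\ell(x-w_a)$, with $\sum_aw_a=0$, so that $x=z_0^{-1}+O(z_0)$. The primitive
\[
\Omega=\sum_{a=0}^\ell(x-w_a)\log(x-w_a)-(\ell+1)\,x
\]
equals $(\ell+1)(x\log x-x)+O(x^{-1})$ at infinity. It is therefore the extended prepotential.
\end{ex}

\begin{ex}[Extended affine Weyl groups of type $A$]
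Let $\lambda=e^{-rx}\prod_a(e^x-e^{w_a})^{k_a}$, where $r\geq1$, each $k_a$ is $1$ or a negative integer, and $\ell:=\sum_ak_a-r>0$. At the pole $e^x=\infty$ we have $x=-\log z_0+O(z_0)$, and $\log\lambda=\ell x+\sum_ak_a\log(1-e^{w_a-x})$. Hence
\[
\Omega=\tfrac{\ell}{2}\,x^2+\sum_ak_a\,\Li_2\bigl(e^{w_a-x}\bigr)\,.
\]
Since $\Li_2(e^t)+\Li_2(e^{-t})+\tfrac12t^2$ is affine in $t$, this agrees with the solutions in \cite[Sections 6.2, 6.3]{PS25}, up to affine terms and the sign due to the choice $\omega=-dx$ made there.
\end{ex}

\begin{ex}[Jacobi groups of type $A$]
If $\omega$ is holomorphic at $\infty_0$, the integral \eqref{eq:formula} converges, and $\Omega$ is the primitive vanishing at $\infty_0$. For the holomorphic differential on a torus, this is the normalisation reached in \cite[Section 6.4]{PS25}.
\end{ex}

\section{Conclusion and outlook}

The extension of the Dubrovin dual rests on the linear system $\LL x=0$, and this system follows from the cancellation of simple poles at the critical points. The primary differential entered only through (P1), (P2) and the fact that \eqref{eq:dual} is almost-flat; its homogeneity was not otherwise used. The proof therefore applies to any differential for which the base is almost-flat and the functions $\partial_ix$ lie in $\VV$.

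Compactness of the fibres is essential in Lemma \ref{lem:liouville}, and we make no claim about the Landau--Ginzburg models on open domains also considered in \cite{PS25}. It would be interesting to find a condition that replaces compactness in that setting.

\begin{thebibliography}{Dub04}

\bibitem[Alc17]{Alc17} A.~Alcolado, \emph{Extended Frobenius manifolds and the open WDVV equations}, Ph.D. thesis, McGill University, 2017.

\bibitem[Alm26]{Alm26} G.~F.~de Almeida, \emph{Open Hurwitz flat F-manifolds}, J. Geom. Phys. \textbf{229} (2026), 105945; arXiv:2503.09258.

\bibitem[AL26]{AL26} A.~Arsie and P.~Lorenzoni, \emph{Superpotentials for F-manifolds and bi-flat F-structures on the orbit spaces of reflection groups}, arXiv:2611.29736.

\bibitem[BR26]{BR26} A.~Basalaev and A.~Rarovskii, \emph{Open extension of a genus zero Hurwitz--Frobenius manifold}, arXiv:2609.26948.

\bibitem[Dub96]{Dub96} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, in: Integrable systems and quantum groups, Lecture Notes in Math. \textbf{1620}, Springer, 1996, 120--348.

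\bibitem[Dub04]{Dub04} B.~Dubrovin, \emph{On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. Ser. 2 \textbf{212} (2004), 75--132.

\bibitem[GT96]{GT96} J.~Gibbons and S.~P.~Tsarev, \emph{Reductions of the Benney equations}, Phys. Lett. A \textbf{211} (1996), 19--24.

\bibitem[HS12]{HS12} A.~Horev and J.~P.~Solomon, \emph{The open Gromov--Witten--Welschinger theory of blowups of the projective plane}, arXiv:1210.4034.

\bibitem[Kri94]{Kri94} I.~M.~Krichever, \emph{The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories}, Comm. Pure Appl. Math. \textbf{47} (1994), 437--475.

\bibitem[Ma26]{Ma26} S.~Ma, \emph{Generalized Frobenius structures on Hurwitz spaces, their open extensions and associated principal hierarchies}, arXiv:2610.39411.

\bibitem[Man05]{Man05} Yu.~I.~Manin, \emph{F-manifolds with flat structure and Dubrovin's duality}, Adv. Math. \textbf{198} (2005), 5--26.

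\bibitem[Mil17]{Mil17} T.~Milanov, \emph{Primitive forms and Frobenius structures on the Hurwitz spaces}, arXiv:1701.00393.

\bibitem[PS25]{PS25} A.~Proserpio and I.~A.~B.~Strachan, \emph{Dubrovin duality for open Hurwitz flat F-manifolds}, arXiv:2512.08795.

\end{thebibliography}

\end{document}
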